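\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Stable retrieval of acoustic sources from one intensity measurement per frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of an acoustic source in two or three dimensions from the modulus of its near field at multiple frequencies. The known stable reference source methods for this problem use three intensities at each receiver and frequency. We prove that one is enough. A single point source, with fixed position and any fixed nonzero strength, gives Lipschitz stability for the radiated field and for the source on every bounded subset of $L^2$. No smallness or smoothness is assumed. The positions of the point source for which this holds are determined, apart from three critical spheres. We also show that the estimate is false at a single frequency, and false without a reference source. In the latter case a real source is nevertheless determined up to sign.
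\end{abstract}

\section{Introduction}

Inverse source problems for the Helmholtz equation model sound source localization, antenna design and photoacoustic imaging. One frequency does not determine a source \cite{BC77}. Multi-frequency data do, and the stability improves as the frequency band grows \cite{CIL16, LY17}. The Fourier method of \cite{ZG15} is one of the algorithms that use such data.

If only the modulus of the field is recorded, the problem becomes nonlinear. Zhang, Guo, Li and Liu \cite{ZGLL18} restored the phase in two dimensions by switching on, one at a time, at least twenty reference point sources. The strengths of these sources, and half of the positions, vary with the frequency. Three intensities are used at each receiver, and \cite[Theorem 3.2]{ZGLL18} bounds the error of the retrieved field linearly in the noise. Ji, Liu and Zhang \cite{JLZ19} obtained Lipschitz stability with one position and three strengths, hence again with three intensities. They also proved uniqueness from two far-field intensities under a sign condition on the source. A far-field version of \cite{ZGLL18} is given in \cite{ZGSW20}. In optics it is known that two intensities suffice if the reference wave dominates the unknown one \cite{Meng06}.

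The use of one intensity is the problem of holography. For a plane reference wave, uniqueness was proved in \cite{Nov24, NN24}. For a spherical one, Novikov and Sivkin \cite{NS26} gave approximate formulas, valid for large distances and strong references, and an example of non-uniqueness. Fourier phase retrieval with a known background is treated in \cite{NS21, HNS24}, and Lipschitz stability for a linearized Fresnel model in \cite{MH17}. We know of no earlier Lipschitz estimate for the nonlinear near-field source problem with one intensity.

The model is as follows. Let $d\in\{2,3\}$ and $0<b<R$. Write $B_b=\{|x|<b\}\subset\R^d$ and $\Gamma=\{|x|=R\}$. Let $X=L^2(B_b)$ consist of complex-valued functions extended by zero, with norm $\|\cdot\|$. For $S\in X$ and $k>0$, the radiating solution of $\Delta u+k^2u=S$ is
\[
u_S(x,k)=-\int_{B_b}\Phi_k(x,y)S(y)\dd y,\qquad
\Phi_k(x,y)=\begin{cases}\dfrac{\ii}{4}H^{(1)}_0(k|x-y|),& d=2,\\[2mm] \dfrac{\ee^{\ii k|x-y|}}{4\pi|x-y|},& d=3.\end{cases}
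\]
Adding a point source of strength $c\in\mathbb C$ at $z\notin\Gamma$ changes the field to
\[
v_S(x,k)=u_S(x,k)-c\,\Phi_k(x,z).
\]

\begin{problem}[Inverse source problem with one intensity]\label{prob}
Fix $z$, $c$ and a set $\K$ of wavenumbers. From $\{|v_S(x,k)|: x\in\Gamma,\ k\in\K\}$ alone, recover $u_S$ on $\Gamma\times\K$ and the source $S$.
\end{problem}

The difficulty is that each datum confines $u_S(x,k)$ only to a circle, so no pointwise formula exists. Our main result, Theorem \ref{thm:main}, is that nevertheless
\[
\|S_1-S_2\|+\|u_{S_1}-u_{S_2}\|_{\K}\le C\,\big\||v_{S_1}|-|v_{S_2}|\big\|_{\K}
\]
on bounded subsets of $X$, for every $c\neq0$ and every $z$ with $b<|z|<R$. Here $\|\cdot\|_\K$ is a weighted $L^2$ norm, and $\K$ may be a half-line or the discrete set of wavenumbers used in \cite{ZG15, ZGLL18}. Thus one intensity is as good as the full complex data, up to a constant. The norm couples different frequencies, unlike the one in \cite{ZGLL18}, and we show that this cannot be avoided.

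The proof has three parts. A convexity property of the sphere separates the field from its conjugate in phase space; this is a near-field form of the twin image separation of Leith and Upatnieks \cite{LU62}. Next, the quadratic term can destroy stability only by concentrating at one receiver and one frequency, and we rescale around such a point, in the spirit of concentration-compactness. Finally, the limit problem is solved by a one-dimensional argument from complex analysis, of the kind surveyed in \cite{KST95}.

Section \ref{sec:setting} fixes the setting and derives the basic identity. The stability theorem is proved in Section \ref{sec:stability} and is applied to finitely many wavenumbers in Section \ref{sec:finite}. Section \ref{sec:examples} shows by examples that the hypotheses are needed. Section \ref{sec:noref} treats the case $c=0$, and Section \ref{sec:conclusion} lists what remains open.

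\section{One reference source and the retrieval identity}\label{sec:setting}

We first specify the position of the reference source and the wavenumbers.

\begin{definition}
A point $z\notin\Gamma$ is admissible if $|z|>b$ and $\big||z|-2R\big|>b$.
\end{definition}

In particular, every $z$ with $b<|z|<R$ is admissible.

\begin{definition}
A set $\K\subset\R$ is dense at infinity if $\operatorname{dist}(k,\K)\to0$ as $k\to+\infty$. It is admissible if, in addition, it is closed and $k_0:=\inf\K>0$.
\end{definition}

Every half-line $[k_0,\infty)$ with $k_0>0$ is admissible. So is
\begin{equation}\label{Kinf}
\K_\infty=\{\pi|\ell|/a:\ \ell\in\mathbb Z^d\setminus\{0\}\},\qquad a>0,
\end{equation}
because the numbers $\sqrt{n^2+j^2}$, $j=0,1,\dots$, cross $[n,n+1]$ in steps of size $O(n^{-1/2})$. The setting of \cite{ZGLL18} corresponds to $d=2$, $b=\sqrt2a$ and truncations of $\K_\infty$.

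From now on $\K$ is admissible. For $k,K\ge k_0$ put
\[
\kappa(k)=\max\big(\K\cap[k_0,k]\big),\qquad \omega(K)=\sup_{k\ge K}\big(k-\kappa(k)\big),\qquad g^\flat(x,k)=g(x,\kappa(k)).
\]
Then $\omega$ is bounded and $\omega(K)\to0$ as $K\to\infty$. The data are measured in the norm
\[
\|g\|_\K^2=\int_{k_0}^\infty\kappa(k)^2\,\|g(\cdot,\kappa(k))\|^2_{L^2(\Gamma)}\dd k .
\]
If $\K=\{k_0<k_1<\cdots\}$, this equals $\sum_j(k_{j+1}-k_j)k_j^2\|g(\cdot,k_j)\|^2_{L^2(\Gamma)}$. We also use
\[
[g]_K^2=\int_K^\infty\!\!\int_\Gamma|g|^2k^{d-1}\dd s\dd k,\qquad [g]=[g]_{k_0},\qquad |g|_\infty=\sup_{\Gamma\times[k_0,\infty)}|g| .
\]
Constants $C$ may depend on $d,b,R,z,\K$. Any other dependence is indicated.

Write $\Phi^z(x,k)=\Phi_k(x,z)$. For $f\in X$ define
\begin{equation}\label{Q}
Q_f(x,k)=-\frac{u_f(x,k)}{\Phi^z(x,k)}=\int_{B_b}\ee^{\ii k\varphi(x,y)}A(x,y,k)f(y)\dd y,
\end{equation}
where
\[
\varphi=|x-y|-|x-z|,\qquad A=A_\infty\,\frac{w(k|x-y|)}{w(k|x-z|)},\qquad A_\infty=\left(\frac{|x-z|}{|x-y|}\right)^{(d-1)/2}.
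\]
Here $w\equiv1$ if $d=3$, and $w(t)=t^{1/2}\ee^{-\ii t}H_0^{(1)}(t)$ if $d=2$. The function $w$ is holomorphic for $\re t>0$ and has no positive zeros. It has a nonzero limit as $|t|\to\infty$ in this half-plane \cite[Section 7.2]{Watson}. By Cauchy's estimates, $w^{(j)}(t)=O(t^{-j})$ as $t\to+\infty$. Hence, uniformly for $x\in\Gamma$ and $y$ in a compact subset of $B_R$:
\begin{itemize}
\item[(A1)] $|\partial_k^j\partial_{x,y}^\alpha A|\le C_{j,\alpha}k^{-j}$ for $k\ge k_0/2$;
\item[(A2)] $A$ is holomorphic and bounded in a half-plane $\re k>s_0$, and $A\to A_\infty$ as $|k|\to\infty$ there.
\end{itemize}
Moreover, $k^2|\Phi^z|^2$ is comparable to $k^{d-1}$ for $k\ge k_0$, and $\kappa(k)$ is comparable to $k$. Therefore
\begin{equation}\label{equiv}
C^{-1}[g^\flat]\le\|\Phi^zg\|_\K\le C[g^\flat].
\end{equation}

Let $c\ne0$. Then $v_S=-c\Phi^z(1+Q_{S/c})$. For two sources put $f=(S_1-S_2)/c$ and $m=(S_1+S_2)/(2c)$. We obtain the exact identity
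\begin{equation}\label{identity}
|v_{S_1}|^2-|v_{S_2}|^2=2|c\Phi^z|^2L_mf,\qquad L_mf:=\re\big(Q_f\,\overline{(1+Q_m)}\big).
\end{equation}
Problem \ref{prob} is thus reduced to a lower bound for the real-linear operators $L_m$, uniform in $m$.

Finally we record the expansion of the field. Let $\hat f(\xi)=\int\ee^{-\ii\xi\cdot y}f(y)\dd y$, and let $\Pi_n$ be the projection onto spherical harmonics of degree $n$. The addition theorem and the Jacobi--Anger expansion \cite[Chapters 2 and 3]{CK} give, for $|\theta|=1$,
\begin{equation}\label{expansion}
u_f(R\theta,k)=-\sum_{n\ge0}\gamma_n(k)f_n(\theta,k),\qquad f_n(\cdot,k)=\ii^n\Pi_n\big(\hat f(k\,\cdot)\big).
\end{equation}
Here $\gamma_n=\frac{\ii}{4}H_n^{(1)}(kR)$ if $d=2$, and $\gamma_n=\frac{\ii k}{4\pi}h_n^{(1)}(kR)$ if $d=3$. By Nicholson's formula \cite[Section 13.73]{Watson}, $|H_\nu^{(1)}(t)|$ increases with $\nu\ge0$ for fixed $t>0$. Hence $|\gamma_n|\ge|\gamma_0|>0$.

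\section{Stability of the retrieval}\label{sec:stability}

We begin with estimates for the data with phase. They hold for any $z\notin\Gamma$.

\begin{lemma}\label{lem:basic}
For $f\in X$ and $K\ge k_0$,
\begin{gather}
|Q_f|_\infty+[Q_f]+[\partial_kQ_f]+[Q_f^\flat]\le C\|f\|,\label{upper}\\
[Q_f^\flat-Q_f]_K\le C\omega(K)\|f\|,\label{sampling}\\
\|f\|\le C[Q_f].\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
The bound for $|Q_f|_\infty$ is immediate from \eqref{Q}. Both $Q_f$ and $\partial_kQ_f$ have the form $Tf=\int\ee^{\ii k\varphi}Bf\dd y$ with $B$ satisfying (A1). We estimate $[Tf]$ by the standard Kuranishi substitution.

Let $\chi_\Lambda\ge0$ equal $1$ on $[k_0,\Lambda]$, be supported in $[k_0/2,2\Lambda]$, and satisfy $|\chi_\Lambda^{(j)}(k)|\le C_jk^{-j}$ uniformly in $\Lambda$. For $y,y'\in B_R$ we have
\[
k\big(|x-y|-|x-y'|\big)=(y-y')\cdot\xi,\qquad \xi=k\,\frac{y+y'-2x}{|x-y|+|x-y'|}.
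\]
Each ray from $(y+y')/2$ meets $\Gamma$ exactly once, and transversally. So $(x,k)\mapsto\xi$ is a diffeomorphism of $\Gamma\times(0,\infty)$ onto $\R^d\setminus\{0\}$, depending smoothly on $(y,y')$. As functions of $\xi$, $k$ is homogeneous of degree one, while $x$ and the Jacobian $k^{d-1}\dd s\dd k/\mathrm d\xi$ are homogeneous of degree zero. Thus
\[
\iint\chi_\Lambda|Tf|^2k^{d-1}\dd s\dd k=\iiint\ee^{\ii(y-y')\cdot\xi}p(y,y',\xi)f(y)\overline{f(y')}\dd y\dd y'\dd\xi .
\]
After inserting a cutoff, $p$ is compactly supported in $(y,y')$. By (A1), its $(y,y')$-derivatives are bounded uniformly in $\xi$ and $\Lambda$. Its Fourier transform in $(y,y')$ is therefore $O((1+|\alpha|+|\beta|)^{-2d-1})$, where $\alpha,\beta$ are the dual variables. For each $(\alpha,\beta)$, apply the Cauchy--Schwarz inequality and Plancherel's theorem in $\xi$. This bounds the integral by $C\|f\|^2$. Letting $\Lambda\to\infty$ gives $[Tf]\le C\|f\|$.

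For $k\ge K$,
\[
|Q_f^\flat(x,k)-Q_f(x,k)|^2\le\omega(K)\int_{\max(k_0,\,k-\omega(K))}^k|\partial_tQ_f(x,t)|^2\dd t .
\]
Since $k\le Ct$ in the integral, Fubini's theorem gives \eqref{sampling}. The case $K=k_0$ completes the proof of \eqref{upper}.

From \eqref{expansion} and $|\gamma_n|\ge|\gamma_0|$ we get $\int_{|\xi|>k_0}|\hat f|^2\le C[Q_f]^2$. Suppose that \eqref{lower} fails, and take unit vectors for which this integral tends to zero. A subsequence converges weakly to some $f$, and its Fourier transforms converge uniformly on $|\xi|\le k_0$. Hence $f\ne0$, and $\hat f=0$ for $|\xi|>k_0$. This is impossible because $\hat f$ is entire.
\end{proof}

The geometry enters through the map
\[
\Psi_x(y)=\big(\varphi(x,y),\nabla_\Gamma\varphi(x,y)\big)\in\R\times T_x\Gamma,
\]
where $\nabla_\Gamma$ is the tangential gradient in $x$.

\begin{lemma}\label{lem:convex}
For each $x\in\Gamma$, the map $\Psi_x$ is a diffeomorphism of $B_R$ onto an open set, and $\Psi_x(\overline{B_b})$ is convex. If $z$ is admissible, then $0\notin\Psi_x(\overline{B_b})$.
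\end{lemma}

\begin{proof}
Let $\nu=x/R$. Write $y=x-r\theta$ with $r>0$ and $|\theta|=1$, and let $p=\theta-(\theta\cdot\nu)\nu$. Then $p=\nabla_\Gamma|x-y|$, so $\Psi_x(y)=(r,p)-(r_z,p_z)$, where $(r_z,p_z)$ belongs to $z$. On $B_R$ we have $\theta\cdot\nu>0$, so $(r,p)$ are smooth coordinates there.

Whenever $\theta\cdot\nu\ge0$,
\[
\frac{|y|^2-b^2}{r}=r+\frac{R^2-b^2}{r}-2R\sqrt{1-|p|^2}=:\Theta(r,p).
\]
The function $\Theta$ is convex on $\{r>0,\ |p|\le1\}$. Hence the image $\{\Theta\le0\}$ of $\overline{B_b}$ is convex.

It remains to show that $\Theta(r_z,p_z)>0$. If $z\cdot\nu\le R$, this follows from $|z|>b$. Otherwise, the mirror image $z^*=z-2(z\cdot\nu-R)\nu$ has the same $(r,p)$ as $z$. It satisfies $z^*\cdot\nu<R$ and
\[
|z^*|^2=|z|^2-4R(z\cdot\nu-R)\ge(|z|-2R)^2>b^2 .
\]
So the same conclusion holds.
\end{proof}

The next estimate takes the place of the determinant bound in \cite[Theorem 3.1]{ZGLL18}.

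\begin{theorem}\label{thm:coercive}
If $z$ is admissible, then
\[
\|f\|\le C\big([\re Q_f^\flat]+|Q_f|_\infty\big),\qquad f\in X .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:convex}, the midpoint of $\Psi_x(y)$ and $\Psi_x(y')$ is never zero for $y,y'\in\overline{B_b}$. By compactness there is $\delta>0$ with
\begin{equation}\label{twin}
|\Psi_x(y)+\Psi_x(y')|\ge\delta,\qquad x\in\Gamma,\quad y,y'\in\overline{B_b}.
\end{equation}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_1(t)=\chi(t)-\chi(t/2)$, which is supported in $[1,4]$. For $\lambda\ge k_0$, the substitution $k=\lambda t$ gives
\[
\iint\chi_1(k/\lambda)\,Q_f^2\,k^{d-1}\dd s\dd k=\lambda^d\iint I_\lambda(y,y')f(y)f(y')\dd y\dd y',
\]
where
\[
I_\lambda=\int_1^4\!\!\int_\Gamma\ee^{\ii\lambda t(\varphi(x,y)+\varphi(x,y'))}\chi_1(t)t^{d-1}A(x,y,\lambda t)A(x,y',\lambda t)\dd s\dd t .
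\]
By \eqref{twin}, the gradient of $t(\varphi(x,y)+\varphi(x,y'))$ in $(t,x)$ has length at least $\delta$. By (A1), the derivatives of the amplitude are bounded uniformly in $\lambda$. Repeated integration by parts gives $|I_\lambda|\le C\lambda^{-d-1}$. Summing over $\lambda=2^jK$, $j\ge0$, we obtain
\[
\Big|\iint\chi(k/K)\,Q_f^2\,k^{d-1}\dd s\dd k\Big|\le CK^{-1}\|f\|^2,\qquad K\ge k_0 .
\]
Since $|Q_f|^2=2(\re Q_f)^2-\re(Q_f^2)$, this and \eqref{sampling} yield
\[
[Q_f]_{2K}^2\le2[\re Q_f]_K^2+CK^{-1}\|f\|^2\le4[\re Q_f^\flat]^2+C\big(\omega(K)^2+K^{-1}\big)\|f\|^2 .
\]
By \eqref{lower}, $\|f\|^2\le C[Q_f]_{2K}^2+CK^d|Q_f|_\infty^2$. Now fix $K$ so large that the term with $\|f\|^2$ can be absorbed on the left.
\end{proof}

To remove the term $|Q_f|_\infty$ we need two lemmas from complex analysis. The first is classical.

\begin{lemma}\label{lem:carleman}
Let $g$ be holomorphic and $O(\ee^{C|s|})$ in a half-plane $\re s>s_0$. Then $g\equiv0$ in each of the following cases:
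\begin{itemize}
\item[(i)] the real zeros of $g$ are dense at infinity;
\item[(ii)] $|g(s)|\le C\ee^{-\delta|\im s|}$ in the half-plane, for some $\delta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
After a translation, $s_0<0$. Suppose that $g\not\equiv0$, and let $s_j$ be its zeros in $\re s>0$. Carleman's formula \cite[Section 3.7]{Tit} states that, as $r\to\infty$,
\begin{align*}
\sum_{1<|s_j|<r}\Big(\frac1{|s_j|}-\frac{|s_j|}{r^2}\Big)\cos\arg s_j
={}&\frac1{\pi r}\int_{-\pi/2}^{\pi/2}\log|g(r\ee^{\ii\theta})|\cos\theta\dd\theta\\
&+\frac1{2\pi}\int_1^r\Big(\frac1{t^2}-\frac1{r^2}\Big)\log|g(\ii t)g(-\ii t)|\dd t+O(1).
\end{align*}
The right side is at most $C\log r$. In case (i), the number of zeros in $[n,n+1)$ tends to infinity, so the left side divided by $\log r$ tends to infinity. In case (ii), the right side tends to $-\infty$, while the left side is nonnegative. Both are contradictions.
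\end{proof}

\begin{lemma}\label{lem:gap}
Let $\psi\in C^\infty(\overline{B_b})$ satisfy $\psi\ge\delta>0$ and $\nabla\psi\ne0$. Let $B(y,s)$ be bounded and continuous for $y\in\overline{B_b}$ and $\re s>s_0$. Assume that it is holomorphic in $s$ and has a uniform limit $B_\infty(y)$ as $|s|\to\infty$. For $f,m\in X$ put
\[
F(s)=\int\ee^{\ii s\psi(y)}B(y,s)f(y)\dd y,\qquad G(s)=\int\ee^{\ii s\psi(y)}B(y,s)m(y)\dd y .
\]
If $\re\big(F\,\overline{(1+G)}\big)=0$ on a subset of $(s_0,\infty)$ that is dense at infinity, then $F\equiv0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:carleman}(i) to $F(s)\overline{(1+G(\bar s))}+\overline{F(\bar s)}(1+G(s))$. It shows that $\re(F\,\overline{(1+G)})=0$ on all of $(s_0,\infty)$.

Since $\nabla\psi\ne0$, the image of the measure $B_\infty m\dd y$ under $\psi$ has an integrable density, supported in $[\delta,\infty)$. By the Riemann--Lebesgue lemma, $G(s)\to0$ as $|s|\to\infty$ with $\im s\ge0$. So for large $s_1$ the quotient $q=F/(1+G)$ is holomorphic near the quadrant $\re s\ge s_1$, $\im s\ge0$. There it satisfies $|q|\le C\ee^{-\delta\im s}$, and it is purely imaginary on the real axis.

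Schwarz reflection extends $q$ to $\re s>s_1$, with $|q|\le C\ee^{-\delta|\im s|}$. By Lemma \ref{lem:carleman}(ii), $q\equiv0$, and hence $F\equiv0$.
\end{proof}

The first application of Lemma \ref{lem:gap} is uniqueness.

\begin{lemma}\label{lem:unique}
Let $|z|>b$, $z\notin\Gamma$ and $f,m\in X$. If $L_mf(\cdot,k)=0$ on $\Gamma$ for a set of $k$ that is dense at infinity, then $f=0$. In particular, for $c\neq0$ the data of Problem \ref{prob} determine $S$.
\end{lemma}

\begin{proof}
At $x_0=-Rz/|z|$ we have $\varphi(x_0,y)\le b-|z|<0$ for $y\in\overline{B_b}$. Hence $\varphi\le-\delta<0$ for $x$ in a neighbourhood of $x_0$ in $\Gamma$. For such $x$, apply Lemma \ref{lem:gap} to $\bar f$ and $\bar m$, with $\psi=-\varphi(x,\cdot)$ and $B(y,s)=\overline{A(x,y,\bar s)}$. This is allowed by (A2), and it gives $u_f(x,k)=0$ for $k>s_0$.

By analyticity in $x$, the same holds on all of $\Gamma$. By \eqref{expansion}, $\hat f(\xi)=0$ for large $|\xi|$, so $f=0$. The last assertion follows from \eqref{identity}.
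\end{proof}

The second application gives the uniform lower bound.

\begin{theorem}\label{thm:linear}
Let $z$ be admissible and $\mu>0$. There is a constant $C_\mu$ such that
\[
\|f\|\le C_\mu\,[(L_mf)^\flat]\qquad\text{for all } f,m\in X \text{ with }\|m\|\le\mu .
\]
\end{theorem}

\begin{proof}
Otherwise there are $f^n,m^n\in X$ with $\|f^n\|=1$, $\|m^n\|\le\mu$ and $[(L_{m^n}f^n)^\flat]\to0$. By \eqref{upper},
\[
[\re Q_f^\flat]\le[(L_mf)^\flat]+|Q_f|_\infty[Q_m^\flat]\le[(L_mf)^\flat]+C\|m\|\,|Q_f|_\infty .
\]
Theorem \ref{thm:coercive} then shows that $|Q_{f^n}|_\infty$ stays away from zero. Passing to a subsequence, we find $\eta>0$ and points $(x_n,k_n)\in\Gamma\times[k_0,\infty)$ with
\begin{equation}\label{peak}
|Q_{f^n}(x_n,k_n)|\ge\eta,\qquad x_n\to x_*,\qquad k_n\to k_*\in[k_0,\infty].
\end{equation}
There are two cases.

Case (i): $k_*<\infty$.

We may assume that $f^n\rightharpoonup f$ and $m^n\rightharpoonup m$ weakly in $X$. Then $Q_{f^n}\to Q_f$ and $Q_{m^n}\to Q_m$ locally uniformly. By \eqref{peak}, $f\ne0$. By Fatou's lemma and continuity in $x$, $L_mf(\cdot,\kappa(k))=0$ on $\Gamma$ for almost every $k$. These values $\kappa(k)$ are dense at infinity, which contradicts Lemma \ref{lem:unique}.

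Case (ii): $k_*=\infty$.

Choose rotations $O_n\to I$ with $O_nx_*=x_n$. For $\tau\in T_{x_*}\Gamma$ let
\[
x_n(\tau)=R\,O_n\frac{x_*+\tau/k_n}{|x_*+\tau/k_n|}=x_n+\frac{O_n\tau}{k_n}+O(k_n^{-2}).
\]
We have $\kappa(k_n+t)=k_n+t+o(1)$ for bounded $t$. Taylor's formula therefore gives
\begin{equation}\label{taylor}
\kappa(k_n+t)\,\varphi(x_n(\tau),y)=k_n\varphi(x_n,y)+(t,\tau)\cdot\Psi_{x_*}(y)+o(1),
\end{equation}
uniformly for $y\in\overline{B_b}$ and bounded $(t,\tau)$.

The functions $\ee^{\ii k_n\varphi(x_n,\cdot)}A_\infty(x_*,\cdot)f^n$ are bounded in $X$. Along a subsequence they converge weakly to some $\tilde f$. Define $\tilde m$ from $m^n$ in the same way. By \eqref{taylor} and (A2), for every $(t,\tau)$,
\begin{align*}
Q^\flat_{f^n}(x_n(\tau),k_n+t)&\to F(t,\tau):=\int\ee^{\ii(t,\tau)\cdot\Psi_{x_*}(y)}\tilde f(y)\dd y,\\
Q^\flat_{m^n}(x_n(\tau),k_n+t)&\to G(t,\tau):=\int\ee^{\ii(t,\tau)\cdot\Psi_{x_*}(y)}\tilde m(y)\dd y .
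\end{align*}
Likewise $Q_{f^n}(x_n,k_n)\to F(0,0)$, so $|F(0,0)|\ge\eta$.

On bounded sets of $(t,\tau)$ the measure transforms as $k^{d-1}\dd s\dd k=(1+o(1))\dd\tau\dd t$. By Fatou's lemma and continuity, $\re\big(F\,\overline{(1+G)}\big)=0$ for all $(t,\tau)$.

By Lemma \ref{lem:convex}, the compact convex set $\Psi_{x_*}(\overline{B_b})$ misses the origin. So there is a vector $e$ such that $\psi=e\cdot\Psi_{x_*}$ is positive on $\overline{B_b}$. Also $\nabla\psi\ne0$, because $\Psi_{x_*}$ is a diffeomorphism. Apply Lemma \ref{lem:gap}, with $B=1$, to the entire functions $s\mapsto F(se)$ and $s\mapsto G(se)$. It gives $F(se)\equiv0$, which contradicts $|F(0,0)|\ge\eta$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $z$ and $\K$ be admissible, and let $\mu>0$. There is a constant $C=C(d,b,R,z,\K,\mu)$ with the following property. For all $c\in\mathbb C\setminus\{0\}$ and all $S_1,S_2\in X$ with $\|S_1\|,\|S_2\|\le\mu|c|$,
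\begin{equation}\label{main}
\|S_1-S_2\|+\|u_{S_1}-u_{S_2}\|_\K\le C\,\big\||v_{S_1}|-|v_{S_2}|\big\|_\K .
\end{equation}
Conversely, $\big\||v_{S_1}|-|v_{S_2}|\big\|_\K\le\|u_{S_1}-u_{S_2}\|_\K\le C\|S_1-S_2\|$.
\end{theorem}

\begin{proof}
The converse follows from the triangle inequality, \eqref{equiv} and \eqref{upper}. So it suffices to bound $\|S_1-S_2\|$.

Let $f$ and $m$ be as in \eqref{identity}, so that $\|m\|\le\mu$. By \eqref{upper}, $|v_{S_1}|+|v_{S_2}|\le C(1+\mu)|c\Phi^z|$. Hence \eqref{identity} gives
\[
|c\Phi^z|\,|L_mf|\le C(1+\mu)\big||v_{S_1}|-|v_{S_2}|\big| .
\]
By Theorem \ref{thm:linear} and \eqref{equiv},
\[
\|S_1-S_2\|=|c|\,\|f\|\le CC_\mu\|c\Phi^zL_mf\|_\K\le CC_\mu(1+\mu)\big\||v_{S_1}|-|v_{S_2}|\big\|_\K . \qedhere
\]
\end{proof}

\begin{remark}
For a strong reference the source can be computed by iteration. The real-linear map $Tf=\re Q_f^\flat$ has a bounded left inverse $T^\dagger$, by Theorem \ref{thm:linear} with $m=0$. For $f=S/c$, the data give
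\[
D=\tfrac12\big(|v_S/(c\Phi^z)|^2-1\big)=\re Q_f+\tfrac12|Q_f|^2 .
\]
Put $g_0=0$ and $g_{n+1}=T^\dagger\big(D^\flat-\frac12|Q_{g_n}^\flat|^2\big)$. By \eqref{upper}, $\|g_{n+1}-f\|\le C(\|g_n\|+\|f\|)\|g_n-f\|$. Thus $cg_n\to S$ geometrically if $\|S\|/|c|$ is small.
\end{remark}

\section{Finitely many wavenumbers}\label{sec:finite}

In practice only wavenumbers $k\le K$ are available. The remaining ones contribute a tail that is controlled by the smoothness of the source.

\begin{theorem}\label{thm:finite}
Let $z$ and $\K$ be admissible, $c\ne0$ and $\sigma>0$. Let $S_1,S_2\in X$ satisfy $\|S_j\|_{H^\sigma(\R^d)}\le M$. Then for all $K\ge k_0$,
\[
\|S_1-S_2\|\le C\Big(\big\|\big(|v_{S_1}|-|v_{S_2}|\big)\mathbf 1_{k\le K}\big\|_\K+MK^{-\sigma}\Big),
\]
where $C$ depends also on $\sigma$ and $M/|c|$, but not on $K$.
\end{theorem}

\begin{proof}
Let $f=S_1-S_2$. By Theorem \ref{thm:main}, it suffices to show that $\|u_f\mathbf 1_{k>K}\|_\K\le CMK^{-\sigma}$. By \eqref{upper} we may assume that $K$ is large.

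Choose a radial $\rho\in C_c^\infty(\R^d)$ with $\hat\rho(\xi)=1+O(|\xi|^\sigma)$ and $|\hat\rho(\xi)|\le1/2$ for $|\xi|\ge1$. Put $g=f-f*K^d\rho(K\cdot)$. Then $g$ is supported in $B_{(b+R)/2}$ and $\|g\|\le CMK^{-\sigma}$. By \eqref{expansion}, $u_g=(1-\hat\rho(k/K))u_f$ on $\Gamma$, so $|u_f|\le2|u_g|$ for $k>K$. Now apply \eqref{equiv} and \eqref{upper} to $g$, with $(b+R)/2$ in place of $b$.
\end{proof}

Take $\K=\K_\infty$ from \eqref{Kinf} and $K=\pi N/a$. Then only wavenumbers from the set $\K_N$ of \cite{ZG15, ZGLL18} are used. Suppose that $|v_S|$ is measured with relative error at most $\epsilon$, as in the experiments of \cite{ZGLL18}. Let $S^\epsilon$ be any source that fits the data to this tolerance, and let $S$ and $S^\epsilon$ both obey the bound of Theorem \ref{thm:finite}. Then $\big||v_{S^\epsilon}|-|v_S|\big|\le C\epsilon|\Phi^z|$ at the measured wavenumbers. Hence
\[
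\|S^\epsilon-S\|\le C\big(\epsilon N^{d/2}+N^{-\sigma}\big),
\]
with $C$ independent of $\epsilon$ and $N$. For $d=\sigma=2$, the truncation $N\approx\epsilon^{-1/3}$ used in \cite{ZGLL18} gives the error $O(\epsilon^{2/3})$.

\section{Examples showing sharpness}\label{sec:examples}

The examples in this section concern the class $X$ of complex-valued sources.

\subsection{The position of the reference source}

\begin{example}
If $|z|<b$, uniqueness fails. Let $g\ne0$ be real, radial and supported in $B_{b-|z|}$, and let $S_\pm=\pm\ii c\,g(\cdot-z)$. The mean value formula gives $v_{S_\pm}=-c\Phi^z(1\pm\ii\hat g(k))$ on $\Gamma$. Since $\hat g$ is real, $|v_{S_+}|=|v_{S_-}|$ for all $k$. This is a multi-frequency variant of the example in \cite[Section 1]{NS26}.
\end{example}

\begin{example}
If $\big||z|-2R\big|<b$, uniqueness holds by Lemma \ref{lem:unique}, but \eqref{main} fails for every $\mu$.

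To see this, let $x_*=Rz/|z|$ and $z^*=(2R-|z|)z/|z|\in B_b$. Then $\Psi_{x_*}(z^*)=0$. By Lemma \ref{lem:convex}, we can choose $0\neq g\in C_c^\infty(B_b)$ so that the image of $A_\infty(x_*,y)g(y)\dd y$ under $\Psi_{x_*}$ has a purely imaginary, even density. Then
\[
F(t,\tau)=\int\ee^{\ii(t,\tau)\cdot\Psi_{x_*}(y)}A_\infty(x_*,y)g(y)\dd y
\]
is purely imaginary. We scale $g$ so that $\|g\|=\mu$, and put $f^\lambda=\ee^{-\ii\lambda\varphi(x_*,\cdot)}g$. By \eqref{taylor} with $(x_n,k_n)=(x_*,\lambda)$, the rescaled function $Q^\flat_{f^\lambda}$ tends to $F$ locally uniformly as $\lambda\to\infty$.

The $y$-dependent phase in $Q_{f^\lambda}(x,k)$ is $k|x-y|-\lambda|x_*-y|$. Put $\Delta=|k-\lambda|+\lambda|x-x_*|$. The $y$-gradient of the phase has length comparable to $\Delta$, and its higher $y$-derivatives are $O(\Delta)$. Integration by parts gives $|Q^\flat_{f^\lambda}|\le C_j(1+\Delta)^{-j}$ for every $j$. So the region $\Delta>L$ contributes $O(1/L)$ to $[\re Q^\flat_{f^\lambda}]^2$, uniformly in $\lambda\ge1$. For fixed $L$, the contribution of $\Delta\le L$ tends to zero because $\re F=0$. Hence $[\re Q^\flat_{f^\lambda}]\to0$.

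For $S_\pm=\pm cf^\lambda$, identity \eqref{identity} gives $\big||v_{S_+}|-|v_{S_-}|\big|\le2|c\Phi^z|\,|\re Q_{f^\lambda}|$. The right side of \eqref{main} therefore tends to zero, while $\|S_+-S_-\|=2\mu|c|$.
\end{example}

\subsection{The size of the source and the number of frequencies}

\begin{example}
The constant in \eqref{main} must tend to infinity with $\mu$. Let $f\ne0$ and $S_\pm=\pm tf$. Then $\big||v_{S_+}|-|v_{S_-}|\big|\le2\min(t|u_f|,|c\Phi^z|)$. By dominated convergence, the $\K$-norm of the right side is $o(t)$ as $t\to\infty$.
\end{example}

\begin{example}
Fix one wavenumber $k$, and let $p=2$ or $p=\infty$. On no ball of $X$ about the origin is there an estimate
\[
\|u_{S_1}-u_{S_2}\|_{L^p(\Gamma)}\le C\big\||v_{S_1}|-|v_{S_2}|\big\|_{L^p(\Gamma)} .
\]
Indeed, let $g=-c\Phi^z(\cdot,k)$ with $c\neq0$. By \eqref{expansion}, every spherical harmonic is the trace of some $u_f(\cdot,k)$. So for each $\eta>0$ there is $f\in X$ with $|u_f-\ii g|\le\eta$ on $\Gamma$. Take $S_\pm=\pm tf$ with $t>0$ small. Since $|g+\ii tg|=|g-\ii tg|$,
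\[
\big||v_{S_+}|-|v_{S_-}|\big|\le2t\eta,\qquad |u_{S_+}-u_{S_-}|\ge2t(|g|-\eta).
\]
Letting $\eta\to0$ rules out the estimate.
\end{example}

\begin{remark}
A frequency-by-frequency estimate like that of \cite{ZGLL18} thus needs at least two intensities. Two are enough, by the phase-shifting idea of \cite{Meng06}. Let $g\neq0$ be the reference field at a receiver, and let $|u_1|,|u_2|\le|g|/3$. Then
\[
|u_1-u_2|\le4\eta,\qquad \eta:=\max_{\gamma\in\{1,\ii\}}\big||u_1+\gamma g|-|u_2+\gamma g|\big| .
\]
To check this, take $g=1$ and $h=u_1-u_2$. Subtracting the squared moduli gives $|\re(h\bar\gamma)|\le\frac43\eta+\frac13|h|$ for both $\gamma$. Hence $|h|\le4\sqrt2\,\eta/(3-\sqrt2)\le4\eta$.
\end{remark}

\section{Retrieval without a reference source}\label{sec:noref}

Now let $c=0$. It was noted in \cite{ZGLL18} that $S$ and $-S$ give the same data. For real sources there is no other ambiguity.

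\begin{theorem}\label{thm:noref}
Let $S_1,S_2\in X$ be real-valued. Suppose that $|u_{S_1}(\cdot,k)|=|u_{S_2}(\cdot,k)|$ on $\Gamma$ for a set of $k>0$ that is dense at infinity or has an accumulation point in $(0,\infty)$. Then $S_1=S_2$ or $S_1=-S_2$.
\end{theorem}

\begin{proof}
Put $f=S_1-S_2$ and $m=S_1+S_2$. For the given wavenumbers,
\begin{equation}\label{orth}
\re u_f\,\re u_m+\im u_f\,\im u_m=0\quad\text{on }\Gamma .
\end{equation}
For fixed $x$, the left side extends holomorphically to $\re k>0$, with at most exponential growth in $\re k>1$. By Lemma \ref{lem:carleman}(i) or the identity theorem, \eqref{orth} holds for all $k>0$. Since $f$ is real, $\hat f(-\xi)=\overline{\hat f(\xi)}$, so the functions $f_n$ in \eqref{expansion} are real for real $k$. The same is true for $m$. We must show that $f=0$ or $m=0$.

Case (i): $d=2$.

Let $\mathcal J_f(x,k)=\int J_0(k|x-y|)f(y)\dd y$. Then $\im u_f=-\mathcal J_f/4$. Moreover, $\re u_f-(2\pi)^{-1}\mathcal J_f\log k$ is entire in $k$. So the left side of \eqref{orth} is a quadratic polynomial in $\log k$ with entire coefficients, and its leading coefficient is $\mathcal J_f\mathcal J_m/(4\pi^2)$.

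Continuing $j$ times around $k=0$ replaces $\log k$ by $\log k+2\pi\ii j$. The polynomial therefore has infinitely many roots, and $\mathcal J_f\mathcal J_m\equiv0$. Both factors are analytic on the connected set $\Gamma\times(0,\infty)$, so one of them vanishes, say $\mathcal J_f$. Taking imaginary parts in \eqref{expansion} gives $J_n(kR)f_n=0$ for all $n$ and $k$. Hence $f=0$.

Case (ii): $d=3$.

Suppose that $f\ne0$ and $m\ne0$. Then $u_f=\sum_jk^jU_j(x)$ is entire in $k$ and not identically zero on $\Gamma$. Let $j$ be the first index with $U_j\not\equiv0$.

We claim that $U_j$ is real. Since $h_n^{(1)}(t)\sim-\ii(2n-1)!!\,t^{-n-1}$ as $t\to0$, the leading Laurent coefficient of $\gamma_n$ at $k=0$ is real. The Taylor coefficients of $f_n$ are real too. Now $\Pi_nU_j$ is either zero or the leading coefficient of $-\gamma_nf_n$. So it is real for every $n$, which proves the claim.

In the same way, the first nonzero coefficient $V_l$ of $u_m$ is real. The coefficient of $k^{j+l}$ in \eqref{orth} gives $U_jV_l\equiv0$. This is impossible for two nonzero analytic functions on $\Gamma$.
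\end{proof}

\begin{remark}
The theorem is false for complex sources, even up to a unimodular factor. If $S$ is radial, then $u_S=-\hat S(k)\Phi_k(\cdot,0)$ on $\Gamma$, so $S$ and $\bar S$ give the same data.
\end{remark}

\begin{remark}
The uniqueness in Theorem \ref{thm:noref} has no modulus of continuity on bounded subsets of $X$. This is an instance of the general instability found in \cite{CCD16}. Take real unit vectors $g$ and $g_n$ with $g_n\rightharpoonup0$, and put $S_\pm=g\pm g_n$. Then $\|S_+-\gamma S_-\|\to2$ uniformly over $|\gamma|=1$. On the other hand,
\[
\big||u_{S_+}|-|u_{S_-}|\big|\le2\min(|u_g|,|u_{g_n}|),
\]
and the right side tends to zero in $\|\cdot\|_\K$ by dominated convergence. So one is the least number of reference sources for which \eqref{main} can hold.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

One fixed point source and one intensity per receiver and frequency determine an acoustic source with Lipschitz stability on bounded subsets of $L^2$, in two and three dimensions. The reference source cannot be dropped, the bound on the source cannot be removed, and the estimate cannot be localized to one frequency. Without a reference, a real source is still determined up to sign.

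Two questions remain open. The constant in Theorem \ref{thm:main} comes from a compactness argument, so it is not explicit, in contrast to the three-intensity constant of \cite{ZGLL18}; we do not know its rate of growth in $\mu$. We also have not decided whether \eqref{main} holds on the critical spheres $|z|=b$ and $|z|=2R\pm b$.

\end{document}
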